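\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand\abs[1]{\left| #1 \right|}
\DeclareMathOperator{\link}{link}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}

\title[Stanley's decomposition is best possible]{Stanley's decomposition of acyclic complexes is best possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley proved that the face poset of an acyclic simplicial complex is a disjoint union of boolean intervals of rank $1$, and conjectured that $k$-fold acyclicity gives intervals of rank $k$. The counterexamples of Doolittle and Goeckner miss this rank by exactly one. We show that no amount of acyclicity gives even rank $2$: for every $k$ there is a $k$-fold acyclic complex that cannot be partitioned into intervals of rank at least $2$. We also prove that the partition asked for by Stanley exists asymptotically. For fixed $r$ and large $k$, almost all faces of any $k$-fold acyclic complex can be covered by disjoint intervals of rank $r$.
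\end{abstract}

\maketitle

\section{Introduction}

Homological conditions on a simplicial complex restrict its face numbers, and a recurring goal in combinatorics is to explain such restrictions by cutting the face poset into simple pieces. The model for explanations of this kind is the following theorem.

\begin{theorem}[{Stanley \cite[Theorem 1.2]{St93}}]\label{thm:stanley}
If a simplicial complex is acyclic over a field, then its faces can be partitioned into boolean intervals of rank $1$ whose bottom elements form a subcomplex.
\end{theorem}

Duval \cite{Du94} extended this to complexes with arbitrary homology. In the other direction, Stanley proposed that stronger vanishing should produce larger intervals.

\begin{definition}\label{def:kfold}
A simplicial complex $\Delta$ is \emph{$k$-fold acyclic} over a field $\Bbbk$ if every face with fewer than $k$ vertices has a $\Bbbk$-acyclic link.
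\end{definition}

\begin{conjecture}[{\cite[Conjecture 2.4]{St93}, \cite[Problem 5]{St00}}]\label{conj}
The faces of a $k$-fold acyclic complex can be partitioned into boolean intervals of rank $k$ whose bottom elements form a subcomplex.
\end{conjecture}

The evidence was numerical. By Kalai's algebraic shifting \cite{Ka02}, the polynomial $f(\Delta,t)=\sum_{\sigma\in\Delta}t^{\abs\sigma}$ of a $k$-fold acyclic complex satisfies
\begin{equation}\label{eq:fpoly}
f(\Delta,t)=(1+t)^kf(\Gamma,t)
\end{equation}
for some complex $\Gamma$ \cite[Proposition 2.3]{St93}.

Doolittle and Goeckner \cite{DG} disproved Conjecture~\ref{conj} for $k=2$, and for larger $k$ by taking cones. Building on work of Duval and Zhang \cite{DZ01}, they also showed that it becomes true if intervals are replaced by boolean trees. Their $k$-fold acyclic counterexample is a $(k-2)$-fold cone over an acyclic complex, so it still has a partition into intervals of rank $k-1$. This leaves open how much of the conjecture is true. Intervals might account for $k-1$ of the factors $1+t$ in \eqref{eq:fpoly}, or at least for a number of them that grows with $k$.

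An interval of rank at least $2$ can be cut into intervals of rank $2$. Hence the weakest form of Conjecture~\ref{conj} that goes beyond Theorem~\ref{thm:stanley} says that \emph{some} $k$ guarantees a partition into intervals of rank $2$, with no condition on their bottoms. Our main result is that even this is false.

\begin{theorem}\label{thm:main}
For every $k$ there is a simplicial complex $\Omega$ such that
\begin{enumerate}
\item every face of $\Omega$ with fewer than $k$ vertices has a contractible link, so that $\Omega$ is $k$-fold acyclic over every field; and
\item every partition of $\Omega$ into boolean intervals contains an interval of rank at most $1$.
\end{enumerate}
\end{theorem}

So the rank in Theorem~\ref{thm:stanley} is optimal for $k$-fold acyclic complexes, for every $k$. Our second result shows that any such failure is confined to a small fraction of the faces.

\begin{theorem}\label{thm:almost}
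For every $r\ge1$ and $\varepsilon>0$ there is a $k$ with the following property. If $\Delta$ is $k$-fold acyclic over some field, then $\Delta$ contains pairwise disjoint boolean intervals of rank $r$ that cover at least $(1-\varepsilon)\abs\Delta$ of its faces.
\end{theorem}

Here $k$ does not depend on the dimension of $\Delta$ or on its number of vertices.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:construction} proves Theorem~\ref{thm:main}. As in \cite{DG} and in the counterexamples to the partitionability conjecture \cite{DGKM,JV}, we first pass to relative complexes. The relative complexes in those papers are small explicit examples. Ours comes from a periodic set of lattice points, and it has more minimal faces than can be served by disjoint intervals of rank $2$. Section~\ref{sec:almost} proves Theorem~\ref{thm:almost} by an entropy argument, and Section~\ref{sec:open} lists some questions.

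\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $2^B$ for the family of all subsets of $B$. Simplicial complexes are finite and contain the empty face, and $\abs\Delta$ is the number of faces of $\Delta$. For sets $\sigma\subseteq\tau$, the family $[\sigma,\tau]=\{\rho\mid\sigma\subseteq\rho\subseteq\tau\}$ is a \emph{boolean interval} of \emph{rank} $\abs{\tau\setminus\sigma}$. A \emph{rank $r$ decomposition} of a family of sets is a partition of it into such intervals of rank $r$. The \emph{join} of two families on disjoint ground sets is $\Phi\star\Psi=\{\sigma\cup\tau\mid\sigma\in\Phi,\ \tau\in\Psi\}$.

A \emph{relative complex} is a finite family $\Phi$ of finite sets such that $[\sigma,\tau]\subseteq\Phi$ whenever $\sigma\subseteq\tau$ both lie in $\Phi$. If $\Delta$ is the simplicial complex generated by $\Phi$, this says that $\Delta\setminus\Phi$ is closed under taking subsets. The chain complex $C(\Phi)$ is the free abelian group on $\Phi$ with the simplicial boundary map, in which terms outside $\Phi$ are dropped.

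For any set $\tau$, the family $\Phi_{\supseteq\tau}=\{\sigma\in\Phi\mid\sigma\supseteq\tau\}$ is again a relative complex, possibly empty. We call $\Phi$ \emph{$k$-fold acyclic over $\Zz$} if $C(\Phi_{\supseteq\tau})$ is exact whenever $\abs\tau<k$. If $\tau$ is a face of a simplicial complex $\Delta$, then $C(\Delta_{\supseteq\tau})$ is isomorphic to a shift of the augmented chain complex of $\link_\Delta\tau$. So this is the integral version of Definition~\ref{def:kfold}.

\begin{lemma}\label{lem:basic}
Let $\Phi$ be a relative complex.
\begin{enumerate}
\item If $\Phi'$ is an order ideal of $\Phi$, then $\Phi'$ and $\Phi\setminus\Phi'$ are relative complexes. If two of $\Phi$, $\Phi'$, $\Phi\setminus\Phi'$ are $k$-fold acyclic over $\Zz$, then so is the third.
\item If $\Phi=\Psi\star2^B$ with $\abs B\ge k$, then $\Phi$ is $k$-fold acyclic over $\Zz$.
\end{enumerate}
\end{lemma}

\begin{proof}
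In (1), the first statement is immediate, and $C(\Phi'_{\supseteq\tau})$ is a subcomplex of $C(\Phi_{\supseteq\tau})$ with quotient $C((\Phi\setminus\Phi')_{\supseteq\tau})$. Now use the long exact sequence. In (2), let $\abs\tau<k$ and choose $b\in B\setminus\tau$. Then $\Phi_{\supseteq\tau}$ is a join with $2^{\{b\}}$, so its chain complex is the mapping cone of an identity map.
\end{proof}

In particular, a union of pairwise incomparable relative complexes is $k$-fold acyclic over $\Zz$ if each of them is.

\section{Construction}\label{sec:construction}

Fix $k\ge2$. We reduce Theorem~\ref{thm:main} first to a statement about relative complexes, and then to the existence of a set system that we call a bottleneck. After that we construct a bottleneck.

\subsection{Reduction to relative complexes}

The idea of gluing many copies of a relative complex along a common part is due to Duval, Goeckner, Klivans and Martin \cite{DGKM}. In \cite{DGKM,DG} the common part has to be an induced subcomplex. We avoid this hypothesis by labeling vertices as in the secret sharing scheme of Ito, Saito and Nishizeki \cite{ISN}.

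\begin{theorem}\label{thm:reduction}
Suppose that some relative complex $\Phi$ is $k$-fold acyclic over $\Zz$ and has no rank $2$ decomposition. Then there is a simplicial complex $\Omega$ as in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Adding the same new vertices to every face of $\Phi$ affects neither hypothesis, so we may assume that all faces of $\Phi$ have at least $k+3$ vertices. Let $\Delta$ be the complex generated by $\Phi$, let $\Gamma=\Delta\setminus\Phi$, and let $F_1,\dots,F_m$ be the facets of $\Gamma$. Fix $N>\abs\Gamma$. For $z\in[N]^m$, a vertex $v$ and a face $\sigma\in\Delta$, put
\[
v_z=\bigl(v,(z_i)_{i\,:\,v\notin F_i}\bigr),\qquad \sigma_z=\{v_z\mid v\in\sigma\}.
\]
The sets $\sigma_z$ with $\sigma\in\Delta$ and $z\in[N]^m$ form a simplicial complex $\Delta'$, and those with $\sigma\in\Gamma$ form a subcomplex $\Gamma'$. Note that $\sigma_z$ determines $\sigma$.

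If $\sigma\subseteq F_i$, then $\sigma_z$ does not depend on $z_i$. Hence
\[
\abs{\Gamma'}\le\abs\Gamma N^{m-1}<N^m.
\]
If $\sigma\in\Phi$, then $\sigma$ has a vertex outside each $F_i$, so $\sigma_z$ determines $z$. It follows that $\Delta'\setminus\Gamma'$ consists of $N^m$ pairwise incomparable copies $\Phi_z=\{\sigma_z\mid\sigma\in\Phi\}$ of $\Phi$.

Let $B$ be a set of $k$ new vertices, and let $\Omega=\Delta'\cup(\Gamma'\star2^B)$. The complement in $\Omega$ of the subcomplex $\Gamma'\star2^B$ is the union of the $\Phi_z$, so $\Omega$ is $k$-fold acyclic over $\Zz$ by Lemma~\ref{lem:basic}. A face $\tau\in\Omega$ with $\abs\tau<k$ lies in $\Gamma'\star2^B$, where its link is a cone. All other faces of $\link_\Omega\tau$ have at least four vertices. Thus $\link_\Omega\tau$ is simply connected as well as acyclic, so it is contractible.

If $\Omega$ has a partition into intervals of rank at least $2$, then it has a rank $2$ decomposition. An interval that meets $\Phi_z$ has its top in $\Phi_z$, so it meets no other copy. If it is not contained in $\Phi_z$, then its bottom lies in $\Gamma'$. Since $\abs{\Gamma'}<N^m$, some $\Phi_z$ is a union of intervals of the decomposition. This contradicts the hypothesis on $\Phi$.
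\end{proof}

\subsection{Bottlenecks}

\begin{definition}\label{def:bottleneck}
A \emph{bottleneck} consists of a finite family $\cS$ of finite sets of the same size, a finite family $\cG$ of sets, and the following data for each $\sigma\in\cS$: a set $\omega_\sigma=\sigma\sqcup A_\sigma$ with $\abs{A_\sigma}=k+1$, and pairwise disjoint subsets $W_{\sigma,a}\subseteq\sigma$ indexed by $a\in A_\sigma$. We require that
\begin{enumerate}
\item[(B1)] $\abs\cG<\abs\cS$;
\item[(B2)] if $\sigma,\rho\in\cS$ and $\rho\subseteq\omega_\sigma$, then $\rho\cup\{v\}\in\cG$ for all but at most one $v\in\omega_\sigma\setminus\rho$;
\item[(B3)] if $\sigma,\rho\in\cS$ are distinct and $\rho\subseteq\omega_\sigma$, then there is an $a\in A_\sigma$ with $\omega_\sigma\setminus\rho\subseteq(A_\sigma\setminus\{a\})\cup W_{\sigma,a}$.
\end{enumerate}
\end{definition}

Conditions (B1) and (B2) will rule out a rank $2$ decomposition. Condition (B3) will let us obtain acyclicity without putting any further faces above the members of $\cS$.

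\begin{proposition}\label{prop:relative}
If a bottleneck exists, then some relative complex is $k$-fold acyclic over $\Zz$ and has no rank $2$ decomposition.
\end{proposition}

\begin{proof}
Consider the relative complex
\[
X=\{\tau\mid\rho\subseteq\tau\subseteq\omega_\sigma\text{ for some }\rho,\sigma\in\cS\}.
\]
For $\sigma\in\cS$, let $Q_\sigma$ be the family of all $\tau\subseteq\omega_\sigma$ such that $\omega_\sigma\setminus\tau$ is contained in $A_\sigma$ or in one of the sets $(A_\sigma\setminus\{a\})\cup W_{\sigma,a}$. Then $Q_\sigma$ is an order filter of $2^{\omega_\sigma}$, and $\sigma$ is minimal both in $Q_\sigma$ and in $X$. By (B3),
\begin{equation}\label{eq:XQ}
X\cap2^{\omega_\sigma}\subseteq Q_\sigma .
\end{equation}
Let $Q_{\sigma,a}$ consist of the faces of $Q_\sigma$ that do not contain $W_{\sigma,a}$. Since the sets $W_{\sigma,a}$ are pairwise disjoint,
\begin{equation}\label{eq:Q}
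Q_\sigma=[\sigma,\omega_\sigma]\sqcup\bigsqcup_{a\in A_\sigma}Q_{\sigma,a},
\end{equation}
where each $Q_{\sigma,a}$ is an order ideal of $Q_\sigma$, and
\[
Q_{\sigma,a}=\bigl\{(\sigma\setminus W)\cup\{a\}\bigm|\varnothing\ne W\subseteq W_{\sigma,a}\bigr\}\star2^{A_\sigma\setminus\{a\}}.
\]
So every part of \eqref{eq:Q} is a join with a simplex on at least $k$ vertices.

Choose pairwise disjoint sets $D$ and $C_\sigma$, for $\sigma\in\cS$, each consisting of $k$ new vertices. The \emph{old part} of a face is what remains after deleting all new vertices. Write $\partial D=2^D\setminus\{D\}$, and define
\begin{align*}
Y&=(X\star2^D)\ \sqcup\ \bigsqcup_{\sigma\in\cS}Q_\sigma\star\partial D\star\bigl(2^{C_\sigma}\setminus\{\varnothing\}\bigr),\\
Z&=\bigsqcup_{\sigma\in\cS}\{\sigma\}\star\partial D\star2^{C_\sigma}.
\end{align*}
We will show that $\Phi=Y\setminus Z$ has the required properties.

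First, $Y$ is a relative complex. Let $\alpha\subseteq\beta\subseteq\gamma$ with $\alpha,\gamma\in Y$. If $\gamma\in X\star2^D$, then $\alpha$ and hence $\beta$ lie in $X\star2^D$. Otherwise $\gamma$ meets exactly one $C_\sigma$. The old part of $\alpha$ then lies in $Q_\sigma$, by definition or by \eqref{eq:XQ}, and so does that of $\beta$. If $\beta$ meets $C_\sigma$, this gives $\beta\in Y$. If it does not, then $\alpha\in X\star2^D$. The old part of $\beta$ now contains a member of $\cS$ and is contained in $\omega_\sigma$, so $\beta\in X\star2^D$.

Next, $X\star2^D$ is an order ideal of $Y$, and the other parts in the definition of $Y$ are pairwise incomparable. Cutting each of them according to \eqref{eq:Q} and applying Lemma~\ref{lem:basic}, we see that $Y$ is $k$-fold acyclic over $\Zz$. So is $Z$, whose parts are pairwise incomparable joins with the simplices $2^{C_\sigma}$. Since $\sigma$ is minimal in $X$ and in $Q_\sigma$, the family $Z$ is an order ideal of $Y$. Therefore $\Phi$ is a relative complex that is $k$-fold acyclic over $\Zz$.

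Finally, suppose that $\Phi$ has a rank $2$ decomposition. For $\rho\in\cS$, the face $\rho\cup D$ is minimal in $\Phi$, so it is the bottom of its interval. Every face of $Y$ containing $D$ lies in $X\star2^D$. So the top of this interval is $\rho\cup\{u,v\}\cup D$, where $\rho\cup\{u,v\}\subseteq\omega_\sigma$ for some $\sigma$. By (B2), the interval contains a face of $\cG\star\{D\}$. These $\abs\cS$ intervals are disjoint, which contradicts (B1).
\end{proof}

\subsection{Existence of a bottleneck}

We build a bottleneck out of integer vectors and convert the vectors to sets at the end. Put
\[
n=k+1,\qquad p=4n,\qquad q=16n^3.
\]

The elements of $T=[p]^n$ are called \emph{sites}. For $t\in T$ and $b\in[n]$, the \emph{line} $\ell_b(t)$ consists of the $p$ sites that agree with $t$ outside the $b$th entry; its \emph{color} is $b$. A \emph{register} is a triple $c=(s,b,a)$, where $s\in T$ and $a,b\in[n]$ are distinct. We say that $c$ is \emph{located at} $s$, that it has \emph{color} $b$, and that it is \emph{free for} the sites in $\ell_a(s)\setminus\{s\}$. In particular, no register is free for the site where it is located. An \emph{assignment} $x$ gives each register $c$ a value $x_c\in[q]$. A \emph{state} is a pair $(t,x)$ of a site and an assignment. Let $M$ be the number of states.

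For each site $t$, color $b$ and assignment $x$ we introduce a \emph{variable} $v(t,b,x)$. We identify $v(t,b,x)$ with $v(t,b,y)$ when $x$ and $y$ differ only in registers that are located at $t$ and have color other than $b$. There are no other identifications. Let $V$ be the set of variables, regarded as the standard basis of $\Zz^V$, and order $\Zz^V$ coordinatewise.

The picture to keep in mind is that a state can change in two ways: its site can slide along a line, or a register that is free for its site can be rewritten. Either change will be carried out by adding one variable and subtracting another, and the intermediate vector will be shared by $p$ or $q$ states. The variable that slides $t$ along $\ell_b(t)$ is also the one with which the neighbors of $t$ rewrite the registers of color $b$ at $t$.

To make this precise, let $\mathbb A$ be the free abelian group on the following symbols:
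\begin{itemize}
\item $\langle u,c,i\rangle$, where $u\in T\sqcup\{*\}$, $c$ is a register and $i\in[q]$;
\item $\langle\ell,\xi\rangle$, where $\ell$ is a line and $\xi$ assigns values to the registers located outside $\ell$.
\end{itemize}
Symbols of the second kind are \emph{line symbols}. A symbol $\langle u,c,i\rangle$ is a \emph{home symbol} if $c$ is located at $u$. For a state $(t,x)$ and a line $\ell$ of color $b$, let $x^\ell$ be the restriction of $x$ to the registers located outside $\ell$, and define
\begin{align*}
P(t,x)&=\sum_{c\text{ free for }t}\langle*,c,x_c\rangle+\sum_{c\text{ not free for }t}\langle t,c,x_c\rangle,\\
L(\ell,x)&=\langle\ell,x^\ell\rangle+\sum_{s\in\ell}\Bigl(\ \sum_{c\text{ at }s}\langle s,c,x_c\rangle-\sum_{\substack{c\text{ at }s\\ \text{of color }b}}\langle*,c,x_c\rangle\Bigr).
\end{align*}
The $M$ elements $P(t,x)$ are distinct. Define a homomorphism $\varphi\colon\Zz^V\to\mathbb A$ by
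\begin{equation}\label{eq:slide}
P(t,x)+\varphi(v(t,b,x))=L(\ell_b(t),x).
\end{equation}
A register $c$ located at $t$ contributes $-\langle*,c,x_c\rangle$ to $L(\ell_b(t),x)-P(t,x)$ if it has color $b$, and contributes nothing otherwise. So $\varphi$ is well defined. For the same reason, if $x$ and $y$ differ only in registers located at $t$, then
\begin{equation}\label{eq:rewrite}
\varphi(v(t,b,x))-\varphi(v(t,b,y))=\sum_{\substack{c\text{ at }t\\ \text{of color }b}}\bigl(\langle*,c,y_c\rangle-\langle*,c,x_c\rangle\bigr).
\end{equation}
In particular, if the register $c=(t,b,a)$ is free for $t'$, then
\begin{equation}\label{eq:J}
J(t',c,x)=P(t',x)+\varphi(v(t,b,x))\quad\text{does not depend on }x_c.
\end{equation}

We call the elements $L(\ell,x)$ and $J(t',c,x)$ of $\mathbb A$ \emph{junctions}. There are $np^{n-1}$ lines, and $n(n-1)(p-1)$ registers are free for any given site. By \eqref{eq:J}, the number of junctions is therefore at most
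\begin{equation}\label{eq:count}
\frac np\,M+\frac{n^2p}{q}\,M=\frac M2 .
\end{equation}

Fix a state $(t_0,x_0)$, and put $h(\mu)=P(t_0,x_0)+\varphi(\mu)$ for $\mu\in\Zz^V$. By \eqref{eq:slide} and \eqref{eq:J}, the class of $P(t,x)$ modulo the image of $\varphi$ is unchanged when $t$ slides along a line or a register free for $t$ is rewritten. Any two states are connected by such moves, because every register is free for some site. So every $P(t,x)$, and hence every junction, is a value of $h$.

The next lemma is the heart of the construction. It lists all vectors representing states that lie below a given top.

\begin{lemma}\label{lem:below}
Let $\sigma\in\Zz^V$ satisfy $h(\sigma)=P(t,x)$, and put $\omega=\sigma+\sum_{b=1}^nv(t,b,x)$. Suppose that $\rho\le\omega$, $\rho\ne\sigma$ and $h(\rho)=P(t',x')$. Then there is an $a\in[n]$ such that $t'\in\ell_a(t)\setminus\{t\}$, the assignments $x$ and $x'$ differ only in registers of the form $(t,b,a)$, and
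\[
\omega-\rho=v(t',a,x)+\sum_{b\ne a}v(t,b,x').
\]
\end{lemma}

\begin{proof}
The vector $\omega-\rho$ is a sum of variables. The image under $\varphi$ of a variable contains exactly one line symbol, with coefficient $1$, while $h(\sigma)$ and $h(\rho)$ contain none. Comparing line symbols in $h(\omega)=h(\rho)+\varphi(\omega-\rho)$ gives
\[
\omega-\rho=\sum_{b=1}^nv(t_b,b,y^b),
\]
where $t_b\in\ell_b(t)$, and $y^b$ agrees with $x$ on the registers located outside $\ell_b(t)$. By the identifications among variables, we may also take $y^b$ to agree with $x$ on the registers at $t_b$ of color other than $b$. The two expressions for $h(\omega)$ read
\begin{equation}\label{eq:two}
P(t,x)+\sum_b\varphi(v(t,b,x))=P(t',x')+\sum_b\varphi(v(t_b,b,y^b)).
\end{equation}

Now compare home symbols. Those of $P(u,z)$ record the values of $z$ on the registers located at $u$. Those of $\varphi(v(u,b,z))$ record its values on the registers located in $\ell_b(u)\setminus\{u\}$. All of them have coefficient $1$. So the left side of \eqref{eq:two} records each register located in $\bigcup_b\ell_b(t)$ exactly once, with the value given by $x$, and records nothing else. The right side must do the same, which has two consequences.

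First, $y^b$ agrees with $x$ on the registers located in $\ell_b(t)\setminus\{t_b\}$. Thus $y^b$ differs from $x$ only in registers at $t_b$ of color $b$.

Second, the sets $\{t'\}$ and $\ell_b(t)\setminus\{t_b\}$, for $b\in[n]$, partition $\bigcup_b\ell_b(t)$. The site $t$ is covered only once, so at most one $t_b$ differs from $t$. Hence either $t'=t_1=\dots=t_n=t$, or there is an $a$ with $t'=t_a\ne t$ and $t_b=t$ for all $b\ne a$.

In both cases, \eqref{eq:slide} shows that the left side of \eqref{eq:two} is equal to $P(t',x)+\sum_b\varphi(v(t_b,b,x))$. By \eqref{eq:rewrite}, equation \eqref{eq:two} becomes
\[
P(t',x')-P(t',x)=\sum_b\sum_{\substack{c\text{ at }t_b\\ \text{of color }b}}\bigl(\langle*,c,y^b_c\rangle-\langle*,c,x_c\rangle\bigr).
\]
Each register occurs in at most one summand on the right. Consider a register $c$ of color $b$ with $x'_c\ne x_c$ or $y^b_c\ne x_c$. The equation forces $c$ to be located at $t_b$ and free for $t'$, and it gives $x'_c=y^b_c$. Since $c$ is free for $t'$, we have $t_b\ne t'$.

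In the first case there is no such register, so $\rho=\sigma$, which was excluded. In the second case we get $b\ne a$, and $c$ is located at $t$. It is free for $t'\in\ell_a(t)$, so $c=(t,b,a)$. Therefore $y^a=x$, and $v(t,b,y^b)=v(t,b,x')$ for $b\ne a$.
\end{proof}

\begin{proposition}\label{prop:exists}
A bottleneck exists.
\end{proposition}

\begin{proof}
Identify the lattice $\ker\varphi$ with $\Zz^d$, and let $B_R\subseteq\ker\varphi$ be the box $\{-R,\dots,R\}^d$. For each value $\alpha$ of $h$, fix a vector $\mu_\alpha$ with $h(\mu_\alpha)=\alpha$. Define
\begin{align*}
S_R&=\bigsqcup_{(t,x)}\bigl(\mu_{P(t,x)}+B_R\bigr),\\
G_R&=\{\sigma+v\mid\sigma\in S_R,\ v\in V,\ h(\sigma+v)\text{ is a junction}\}.
\end{align*}
There are finitely many states and variables. So there is a constant $R_0$, independent of $R$, such that $G_R$ lies in the union of the sets $\mu_\alpha+B_{R+R_0}$ over all junctions $\alpha$. By \eqref{eq:count}, for large $R$ we have
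\[
\abs{G_R}\le\tfrac12M(2R+2R_0+1)^d<M(2R+1)^d=\abs{S_R}.
\]
Fix such an $R$. The coordinate sum of a vector $\mu$ is the total coefficient of the line symbols in $h(\mu)$, so it is zero for all $\mu\in S_R$.

We pass to sets by polarization. Choose an integer $i_0$ smaller than all coordinates of all vectors in $S_R$. For a vector $\mu$ whose coordinates exceed $i_0$, put
\[
\widehat\mu=\{(v,i)\mid v\in V,\ i_0<i\le\mu_v\}.
\]
Then $\widehat\mu\subseteq\widehat\nu$ if and only if $\mu\le\nu$. Let $\cS$ and $\cG$ be the images of $S_R$ and $G_R$. The members of $\cS$ have the same size, and (B1) holds.

Let $\sigma\in S_R$ with $h(\sigma)=P(t,x)$, and let $\omega$ be as in Lemma~\ref{lem:below}. We take $\omega_{\widehat\sigma}=\widehat\omega$, and we identify each variable $v$ with the element $(v,\omega_v)$ of $\widehat\omega$. If $\omega-\rho$ is a sum of distinct variables, then $\widehat\omega\setminus\widehat\rho$ is the set of these variables, and adding one of them, say $v$, to $\widehat\rho$ gives $\widehat{\rho+v}$. In particular $A_{\widehat\sigma}=\{v(t,a,x)\mid a\in[n]\}$. To its element $v(t,a,x)$ we attach the set
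\begin{align*}
W_a={}&\{v(t',a,x)\mid t'\in\ell_a(t)\setminus\{t\}\}\\
&\cup\{v(t,b,y)\mid b\ne a,\ y\text{ differs from }x\text{ exactly in }(t,b,a)\}.
\end{align*}
A variable $v(u,b,y)$ determines $u$, $b$, and the values of $y$ on the registers at $u$ of color $b$. So $W_1,\dots,W_n$ are pairwise disjoint and disjoint from $A_{\widehat\sigma}$; in particular they are subsets of $\widehat\sigma$.

Let $\rho\in S_R$ with $\rho\le\omega$. If $\rho=\sigma$, then $h(\rho+v(t,b,x))$ is the junction $L(\ell_b(t),x)$ for every $b$, which gives (B2). If $\rho\ne\sigma$, take $a,t',x'$ from Lemma~\ref{lem:below}. For each $b\ne a$ the register $(t,b,a)$ is free for $t'$, so
\[
h(\rho+v(t,b,x'))=J(t',(t,b,a),x')
\]
is a junction. This gives (B2), with $v(t',a,x)$ as the only possible exception. Moreover $v(t',a,x)\in W_a$, and for $b\ne a$ the variable $v(t,b,x')$ either equals $v(t,b,x)$ or lies in $W_a$. This gives (B3).
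\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:exists}, Proposition~\ref{prop:relative} and Theorem~\ref{thm:reduction}.

\section{Almost Decompositions}\label{sec:almost}

We turn to Theorem~\ref{thm:almost}. The proof matches most faces to much larger faces, interpolates between the two by a random chain, and rounds the resulting fractional packing of intervals. It uses two known results.

The exterior face ring $\Lambda[\Delta]$ is the real exterior algebra on the vertices of $\Delta$, modulo the monomials of nonfaces. It has a monomial basis indexed by the faces. For a generic basis $\theta_1,\theta_2,\dots$ of the linear forms, the products $\bigwedge_{i\in F}\theta_i$ form another basis as $F$ runs over the exterior algebraic shifting of $\Delta$.

\begin{proposition}[{Kalai \cite[Theorem 4.2]{Ka02}; see \cite[Section 4]{DG}}]\label{prop:free}
If $\Delta$ is $k$-fold acyclic over $\Rr$, then its exterior algebraic shifting is a join with $2^{[k]}$. Consequently $\Lambda[\Delta]$ is a free module over the exterior algebra on $\theta_1,\dots,\theta_k$.
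\end{proposition}

A \emph{fractional matching} of a hypergraph is a nonnegative weighting of its edges in which the edges through any vertex have total weight at most $1$.

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:kahn}
For all $u\ge2$ and $\varepsilon>0$ there is a $\beta>0$ with the following property. Let $w$ be a fractional matching of a $u$-uniform hypergraph in which the edges through any two distinct vertices have total weight at most $\beta$. Then the hypergraph has at least $(1-\varepsilon)\sum_ew(e)$ pairwise disjoint edges.
\end{theorem}

As in Stanley's proof of Theorem~\ref{thm:stanley}, we obtain a matching from a nonzero minor.

\begin{lemma}\label{lem:match}
Let $\Delta$ be $k$-fold acyclic over some field, where $k\ge2$, and let $s\ge1$. There are a set $U\subseteq\Delta$ with $\abs U\ge(1-2s/\sqrt k)\abs\Delta$ and an injection $g\colon U\to\Delta$ such that $\sigma\subseteq g(\sigma)$ and $\abs{g(\sigma)\setminus\sigma}=2s$ for all $\sigma\in U$.
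\end{lemma}

\begin{proof}
By the universal coefficient theorem, $\Delta$ is $k$-fold acyclic over $\Rr$. Let $m=\lfloor k/2\rfloor$, let $E$ be the exterior algebra on $\theta_1,\dots,\theta_{2m}$, and let $\eta=\sum_{i=1}^m\theta_{2i-1}\wedge\theta_{2i}$. By the Lefschetz property of a symplectic form, multiplication by $\eta$ from $E_i$ to $E_{i+2}$ is injective for $i<m$ and surjective for $i\ge m$. So its kernel on $E$ has dimension
\[
\binom{2m}{m}+\binom{2m}{m+1}\le\frac{2\cdot4^m}{\sqrt{\pi m}}\le\frac2{\sqrt k}\dim E.
\]
By Proposition~\ref{prop:free}, $\Lambda[\Delta]$ is free over $E$. Hence multiplication by $\eta^s$ on $\Lambda[\Delta]$ has rank at least $(1-2s/\sqrt k)\abs\Delta$. In the monomial basis, its entry from $\sigma$ to $\tau$ vanishes unless $\sigma\subseteq\tau$ and $\abs{\tau\setminus\sigma}=2s$. A nonzero term in the expansion of a largest nonzero minor gives $g$.
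\end{proof}

Write $H$ for Shannon entropy. The next lemma is a form of displacement concavity of entropy on the discrete cube. For related inequalities see Ollivier and Villani \cite{OV} and Samson \cite{Sa}.

\begin{lemma}\label{lem:chain}
Let $U\neq\varnothing$ and $g$ be as in Lemma~\ref{lem:match}. There is a random saturated chain $\sigma_0\subset\sigma_1\subset\dots\subset\sigma_{2s}$ in $\Delta$ such that
\begin{enumerate}
\item given $\sigma_0$ and $\sigma_{2s}$, the vertices of $\sigma_{2s}\setminus\sigma_0$ are added in a uniformly random order; and
\item $H(\sigma_i)\ge\log\abs U$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the distributions on saturated chains of length $2s$ for which $\sigma_0$ is uniform on $U$ and $\sigma_{2s}$ is uniform on $g(U)$. They form a nonempty compact set, so we may choose one of maximum entropy. Shuffling the added vertices preserves the constraints, and it increases the entropy unless (1) already holds. So (1) holds. In the same way, resampling the two parts of the chain independently given $\sigma_i$ shows that they are conditionally independent given $\sigma_i$. Hence, for $0<i<2s$,
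\[
H(\sigma_{i-1},\sigma_i,\sigma_{i+1})=H(\sigma_{i-1},\sigma_i)+H(\sigma_i,\sigma_{i+1})-H(\sigma_i).
\]

Let $\sigma_i'$ be the other face strictly between $\sigma_{i-1}$ and $\sigma_{i+1}$. By (1), replacing $\sigma_i$ with $\sigma_i'$ does not change the distribution of the chain. The pair $(\sigma_i,\sigma_i')$ determines $\sigma_{i-1}$ and $\sigma_{i+1}$. So for $j=i\pm1$,
\begin{align*}
H(\sigma_{i-1},\sigma_i,\sigma_{i+1})&=H(\sigma_j,\sigma_i,\sigma_i')\\
&\le H(\sigma_j)+2H(\sigma_i\mid\sigma_j)=2H(\sigma_i,\sigma_j)-H(\sigma_j).
\end{align*}
Averaging these two inequalities and comparing with the equation above gives $2H(\sigma_i)\ge H(\sigma_{i-1})+H(\sigma_{i+1})$. Since $H(\sigma_0)=H(\sigma_{2s})=\log\abs U$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
It is enough to cover $(1-3\varepsilon)\abs\Delta$ faces, where $\varepsilon<1$. Take $\beta$ from Theorem~\ref{thm:kahn} for $u=2^r$, and fix $s>r$ with $r/s\le\beta$. Let $k>4s^2$, take the chain of Lemma~\ref{lem:chain}, and consider the random interval $I=[\sigma_s,\sigma_{s+r}]$. For $0\le i\le r$ put $p_i(\tau)=\Pp(\sigma_{s+i}=\tau)$. Given $I$, the face $\sigma_{s+i}$ is uniform among the elements of $I$ at height $i$ above its bottom. So for every event $\mathcal E$ determined by $I$,
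\begin{equation}\label{eq:height}
\Pp(\tau\text{ has height }i\text{ in }I,\ \mathcal E)=\binom ri\Pp(\sigma_{s+i}=\tau,\ \mathcal E).
\end{equation}

Call a face $\tau$ \emph{$i$-heavy} if $p_i(\tau)>(1+\varepsilon)/\abs\Delta$. Call an interval of rank $r$ \emph{good} if, for every $i$, none of its elements at height $i$ is $i$-heavy. Give each good interval $K$ the weight
\[
w(K)=\frac{\abs\Delta\,\Pp(I=K)}{2^r(1+\varepsilon)}.
\]
By \eqref{eq:height}, the good intervals that contain a given face at height $i$ have total weight at most $\binom ri2^{-r}$. So $w$ is a fractional matching of the $2^r$-uniform hypergraph on $\Delta$ whose edges are the good intervals.

Let $\tau\ne\tau'$ be faces, and fix a vertex $v$ lying in exactly one of them. If both faces lie in $I$, then $v\in\sigma_{s+r}\setminus\sigma_s$. Given $\sigma_0$, $\sigma_{2s}$ and $\sigma_{s+i}=\tau$, this event has probability at most
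\[
\max\Bigl\{\frac i{s+i},\frac{r-i}{s-i}\Bigr\}\le\frac rs\le\beta
\]
by Lemma~\ref{lem:chain}(1). Applying \eqref{eq:height} again, we see that the good intervals containing both $\tau$ and $\tau'$ have total weight at most $\beta$.

It remains to bound the total weight. By Lemmas~\ref{lem:match} and~\ref{lem:chain}, the relative entropy of $p_i$ with respect to the uniform distribution on $\Delta$ is
\[
\log\abs\Delta-H(\sigma_{s+i})\le\delta_k,\qquad\text{where }\delta_k=-\log(1-2s/\sqrt k).
\]
By Pinsker's inequality, the two distributions are at total variation distance at most $\sqrt{\delta_k}$. So $\sigma_{s+i}$ is $i$-heavy with probability at most $(1+1/\varepsilon)\sqrt{\delta_k}$. By \eqref{eq:height}, $I$ fails to be good with probability at most $2^r(1+1/\varepsilon)\sqrt{\delta_k}$. This is at most $\varepsilon$ once $k$ is large in terms of $r$ and $\varepsilon$. Theorem~\ref{thm:kahn} now gives disjoint intervals of rank $r$ that cover at least
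\[
2^r(1-\varepsilon)\sum_Kw(K)\ge\frac{(1-\varepsilon)^2}{1+\varepsilon}\abs\Delta\ge(1-3\varepsilon)\abs\Delta
\]
faces.
\end{proof}

\section{Open Questions}\label{sec:open}

Our construction makes no attempt to control the links of large faces. It would be interesting to know whether the obstruction survives when these links are also well behaved.

\begin{question}
Can the complexes in Theorem~\ref{thm:main} be chosen Cohen--Macaulay? Can they be chosen flag?
\end{question}

The dimension of our examples is very large compared with $k$. At the other extreme, Conjecture~\ref{conj} holds for complexes of dimension $k$ \cite[Section 5]{DG}.

\begin{question}
What is the least dimension of a $k$-fold acyclic complex with no rank $2$ decomposition?
\end{question}

The last two questions concern Theorem~\ref{thm:almost}.

\begin{question}
How fast can $r$ grow with $k$ if disjoint intervals of rank $r$ are to cover all but a fraction $o(1)$ of the faces of every $k$-fold acyclic complex?
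\end{question}

\begin{question}
Can the intervals in Theorem~\ref{thm:almost} be chosen so that their bottom elements form a subcomplex?
\end{question}

\end{document}
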